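\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Linnik's theorem for primes with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be a large base, and allow only digits from a set containing $b^{4/5+\epsilon}$ consecutive values. We prove that, for every modulus $q\geq 2$, each residue class free of local obstructions contains a prime $p$ with allowed digits and
\begin{align*} p\leq q^{C}, \end{align*}
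where $C$ depends only on $b$ and $\epsilon$. In this range even the integers with restricted digits can fail to be equidistributed. In place of equidistribution we use a covering theorem for a lattice of digit vectors.
\end{abstract}

\keywords{Restricted-digit primes, least prime in an arithmetic progression, covering radius, exceptional zeros.}

\maketitle
\tableofcontents

\section{Introduction}

Fix a base $b\geq 2$ and a set $\mathcal{A}\subset\{0,\dots,b-1\}$, and write $\mathcal{C}$ for the set of positive integers all of whose base-$b$ digits lie in $\mathcal{A}$. As soon as one digit is forbidden, $\mathcal{C}$ has only $O(X^{1-c})$ elements up to $X$. Maynard \cite{May19,May22} nevertheless found infinitely many primes in $\mathcal{C}$, both for one missing decimal digit and for much smaller digit sets in large bases. It is natural to ask how far one must go to find such a prime in a given residue class modulo $q$. For unrestricted primes, Linnik \cite{Lin} showed that a fixed power of $q$ is far enough.

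The distribution of $\mathcal{C}$ itself in residue classes was studied by Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS}, who treated moduli up to $\exp(c\sqrt{\log X})$. Konyagin \cite{Kon} extended the range to $\exp(c\log X/\log\log X)$. For primes in $\mathcal{C}$, Burgin \cite{Bur} obtained an asymptotic formula for each fixed modulus, and Nath \cite{Nath} proved theorems of Bombieri--Vinogradov type when one digit is missing. Nath's theorems reach moduli of polynomial size on average. For an individual modulus they apply when $q\leq(\log X)^A$, which bounds the least prime by $\exp(q^{o(1)})$. For additive patterns in these primes, see \cite{LS,APs}.

There is a reason why the results for individual moduli stop short of polynomial size. Suppose that one digit is missing, take $q=b^j-1$, and put $w(\theta)=|\mathcal{A}|^{-1}\sum_{a\in\mathcal{A}}e(a\theta)$. The average of $e(n/q)$ over all strings of $Cj$ allowed digits is $\prod_{i<j}w(b^i/q)^C$. As $j\to\infty$ this tends to $\prod_{i\geq1}w(b^{-i})^C$, which is nonzero for large $b$. So $\mathcal{C}$ is not equidistributed modulo $q$ at height $q^C$, however large the constant $C$ is. The obstruction comes from the digits, and no zero-free region for $L$-functions removes it.

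We prove that Linnik's theorem holds in $\mathcal{C}$ all the same, with no exceptional moduli.

\subsection{Standing conditions on $\mathcal{C}$}
Let $\epsilon>0$, and let $b$ be large in terms of $\epsilon$. We assume that
\begin{center}
$\mathcal{A}$ contains at least $b^{4/5+\epsilon}$ consecutive integers.
\end{center}
This includes every set with one missing digit in a large base, and all the digit sets considered in \cite{Bur}.

A \emph{string of length $J$} is an integer $\sum_{i<J}a_ib^i$ with every $a_i\in\mathcal{A}$. Write $q=q_1q_2$, where $q_1$ divides a power of $b$ and $(q_2,b)=1$. We call the class $a\bmod q$ \emph{admissible} if $(a,q)=1$ and, for some $J\geq1$ with $q_1\mid b^J$, there is a string of length $J$ that is coprime to $b$ and congruent to $a$ modulo $q_1$. By truncating or extending the string, one sees that the choice of $J$ does not matter.

A class containing infinitely many primes of $\mathcal{C}$ must be admissible. If $(q,b)=1$, then every reduced class is admissible, because the sieve of Eratosthenes provides a digit in $\mathcal{A}$ coprime to $b$. By the Chinese remainder theorem, an admissible class modulo $q$ contains an admissible class modulo any multiple of $q$.

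\subsection{The main results}

\begin{theorem}\label{thm:Linnik}
Under the standing conditions there is a constant $C=C(b,\epsilon)$ such that, for every $q\geq2$, every admissible class modulo $q$ contains a prime $p\in\mathcal{C}$ with
\begin{align*} p\leq q^C. \end{align*}
\end{theorem}

The exponent has to depend on $b$. A positive multiple of $b^j-1$ has digit sum at least $(b-1)j$. So for $\mathcal{A}=\{0,\dots,h\}$, the classes $-1\bmod (b^j-1)$ force $C\geq(b-1)/h$.

Our substitute for equidistribution is the following covering theorem. What matters is that the range of the coefficients depends on neither $b$ nor $q$.

\begin{theorem}\label{thm:cover}
Let $b\geq2$ and $k\geq 1$, let $q\leq b^k$ be coprime to $b$, and let $L>12b^2k$. Then every residue class modulo $q$ contains an integer $\sum_{i<L}x_ib^i$ with all $x_i\in\{0,1,\dots,100\}$.
\end{theorem}

\subsection{The method}
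Theorem \ref{thm:cover} bounds the covering radius of a lattice with respect to a cube. To prove it, we minimize a functional on the valuations of an algebraic torus. This kind of functional, and the use of a first variation to show that a minimizer is centered at a point, are due to OpenAI's proof of Fujita's freeness conjecture \cite{Fuj}. The recent preprint \cite{Flat} on covering radii also works with monomials and their projections, and a coset count like the one in Lemma \ref{lem:restrict} appears there. For general convex bodies, bounds in terms of volumes of projections must lose a logarithm of the dimension. We avoid that loss by using the product structure of the cube and the carry relations between digits.

Most of the remaining difficulty lies in passing from integers to primes. Conditioning on a residue modulo $q$ may bias $\mathcal{C}$ modulo other integers, and this obstructs any sieve. We enlarge the modulus by an extremal choice, convolve randomly shifted copies of the conditioned measure, and use hypercontractivity to count the moduli at which a bias survives. Theorem \ref{thm:cover} then moves the resulting measure into the required class.

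The minor arcs are handled by Maynard's hybrid estimate \cite{May22}, in the form uniform under shifts of the frequency that is given in \cite{Bur}. On the major arcs we use Gallagher's prime number theorem, which is our only input on zeros of $L$-functions. Approximants built from Ramanujan sums and characters, like ours, appear in work of Heath-Brown \cite{HB} and Green \cite{Gre}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The Ramanujan sum is $c_d(n)=\sum^*_{h\bmod d}e(hn/d)$, where the star restricts to $(h,d)=1$, and $\omega(d)$ counts distinct prime factors. For a finitely supported function or measure on $\Z$, we put $\widehat{g}(\theta)=\sum_ng(n)e(n\theta)$. Implied constants may depend on $b$ and $\epsilon$. In \S\S\ref{sec:Fourier}--\ref{sec:proof} they may also depend on the constants $\eta_0$ and $C_1$ below, unless called absolute, and $o(1)$ refers to $k\to\infty$. The notation of \S\ref{sec:cover} is local to that section.

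\section{Reduction to a Single Scale}\label{sec:reduction}

We use Gallagher's theorem \cite{Gal} in the form given by Montgomery and Vaughan \cite[Lemmas 4.1 and 4.3]{MV}.

\begin{lemma}[Gallagher]\label{lem:Gal}
There are absolute constants $c_1,c_2>0$ with the following properties. Among the primitive characters of conductor at most $P$, at most one has a real zero $\beta\geq1-c_1/\log P$. If this \emph{$P$-exceptional} character $\widetilde\chi$ exists, then it is real, and its conductor $\widetilde f$ satisfies $1-\beta\gg1/\widetilde f$.

Put $\eta=(1-\beta)\log P$ if $\widetilde\chi$ exists, and $\eta=1$ otherwise. Suppose that $\exp(\sqrt{\log X})\leq P\leq X^{c_2}$ and that $\Delta=X/P$ is an integer, and set
\begin{align*}
\Psi_\chi(n)=\frac1\Delta\sum_{n-\Delta<p\leq n}\chi(p)\log p .
\end{align*}
Then, summing over primitive characters of conductor at most $P$,
\begin{align*}
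\sum_\chi\max_{\Delta\leq n\leq X}\Big|\Psi_\chi(n)-\one_{\chi=1}+\frac{\one_{\chi=\widetilde\chi}}{\Delta}\sum_{n-\Delta<j\leq n}j^{\beta-1}\Big|\ll\eta\exp\Big(-c_2\frac{\log X}{\log P}\Big).
\end{align*}
The implied constants are absolute.
\end{lemma}

The following proposition is proved in \S\ref{sec:proof}.

\begin{proposition}\label{prop:main}
For each $\eta_0>0$ there are integers $C_1$ and $k_0$, depending on $b,\epsilon,\eta_0$, with the following property. Let $k\geq k_0$, $q\leq2^k$ and $P=b^{10^5k}$. Assume one of the following:
\begin{enumerate}
\item[(i)] there is no $P$-exceptional character;
\item[(ii)] there is one, and $\eta\geq\eta_0$;
\item[(iii)] there is one, and its conductor divides $q$.
\end{enumerate}
Then every admissible class modulo $q$ contains a prime of $\mathcal{C}$ below $b^{2C_1k}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Linnik}]
Put $C_2=1+\lceil10^5\log_2b\rceil$ and $\eta_0=c_1/C_2$, and take $k=\max(k_0,\lceil\log_2q\rceil)$. If (i) or (ii) holds, we are done.

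Otherwise there is a $P$-exceptional character with $(1-\beta)\log P<c_1/C_2$. Set $q'=q\widetilde f$ and $k'=C_2k$. Then $q'\leq2^{k'}$, and the same character is exceptional for $b^{10^5k'}=P^{C_2}$. So (iii) holds for $q'$ and $k'$. Applying the proposition to an admissible class modulo $q'$ inside the given class, we obtain a prime below $b^{2C_1C_2k}\leq q^C$.
\end{proof}

\section{The Covering Theorem}\label{sec:cover}

Fix $b,k,q,L$ as in Theorem \ref{thm:cover}, and let
\begin{align*}
\Gamma=\Big\{x\in\Z^L:\sum_{i<L}x_ib^i\equiv0\pmod q\Big\}.
\end{align*}
It is enough to show that every translate of $[0,100]^L$ meets $\Gamma$. With $e_0,\dots,e_{L-1}$ the standard basis of $\Z^L$, a basis of $\Gamma$ is
\begin{align*}
u_j=be_j-e_{j+1}\quad(0\leq j\leq L-2),\qquad u_{L-1}=qe_0 .
\end{align*}
Let $\G=\operatorname{Hom}(\Gamma,\CC^*)\cong(\CC^*)^L$. Its coordinate ring $\mathcal{R}$ has as a basis the characters $z^x$, $x\in\Gamma$. We write
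\begin{align*}
[x;n]=\operatorname{span}\{1,z^x,\dots,z^{(n-1)x}\}.
\end{align*}
A product of subspaces of $\mathcal{R}$ means the span of the products of their elements.

\subsection{Projections of the lattice}

\begin{lemma}\label{lem:det}
Let $d\geq1$, and let $\varpi:\R^L\to\R^d$ be linear with $\varpi(\Gamma)=\Z^d$. Suppose that $\varpi(u_j)\neq0$ for at most $4bd$ indices $j\leq L-2$. Then there is a set $I$ of $d$ indices with $|\det(\varpi(e_i))_{i\in I}|\geq2^{-d}$.
\end{lemma}

\begin{proof}
Put $a_i=\varpi(e_i)$ and $w_j=\varpi(u_j)=ba_j-a_{j+1}\in\Z^d$. Let $D$ be the largest absolute value of a determinant formed from $d$ of the $a_i$. Since $L>12b^2k$, there is an interval $J=[j_0,j_0+k)$ with $j_0+k\leq L-1$ such that the number $r$ of $j\in J$ with $w_j\neq0$ satisfies $r\leq d/(3b)$.

We define one more integer vector $w_*$. If $r=0$, let $w_*=qa_{j_0}=qb^{-k}a_{j_0+k}$. If $r\geq1$, let $w_*=\sum_{i\leq k}q_ia_{j_0+i}$, where the $q_i$ are the base-$b$ digits of $q$. In the latter case, $[j_0,j_0+k]$ splits into $r+1$ runs on which $a_{i+1}=ba_i$. So $w_*$ is a combination of the last vectors of these runs, with coefficients in $[0,b]$.

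Let $U$ be the span of $a_{j_0},\dots,a_{j_0+k}$. In both cases $w_*-qa_{j_0}$ lies in the span of the $w_j$ with $j\in J$. Hence $U$ has a basis chosen from these $w_j$ and $w_*$. Complete it to a basis of $\R^d$ using some of the $a_i$.

Every $a_i$ lies in $\Z^d+U$, because $e_i-ce_{j_0}\in\Gamma$ when $c\equiv b^{i-j_0}\pmod q$. The determinant of our basis is therefore a nonzero integer. Expand it multilinearly in the $a_i$. If $r=0$, this gives $1\leq D$. If $r\geq1$, it gives
\begin{align*}
1\leq(b+1)^r\,b(r+1)D\leq(b+1)^{3r}D\leq2^{3br}D\leq 2^dD .
\end{align*}
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $Y\subset\G$ be an irreducible subvariety of dimension $d\geq1$ on which at most $4bd$ of the characters $z^{u_j}$, $j\leq L-2$, are nonconstant. Then there is a set $I$ of $d$ indices such that, for all $n\geq1$, the space
\begin{align*}
W=\prod_{i\in I}[qe_i;n]\prod_{j<L}[u_j;q^L]
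\end{align*}
satisfies $\dim W|_Y\geq(qn/2)^d$.
\end{lemma}

\begin{proof}
Choose $d$ characters that are algebraically independent on $Y$. Give them rationally independent real weights, and extend the resulting monomial valuation to the finite extension $\CC(Y)$. The values of all the characters form a group isomorphic to $\Z^d$. This defines a surjection $\varpi:\Gamma\to\Z^d$ that kills each $x$ for which $z^x|_Y$ is constant. Take $I$ from Lemma \ref{lem:det}.

The lattice generated by the $\varpi(qe_i)$, $i\in I$, has index at least $(q/2)^d$ in $\Z^d$. In a finite abelian group, the sums of at most $t$ members of a generating set either exhaust the group or take at least $t+1$ values. So the points $\sum_jc_j\varpi(u_j)$ with $0\leq c_j<q^L$ meet at least $(q/2)^d$ cosets of this lattice. It follows that $\varpi$ takes at least $(q/2)^dn^d$ values on the exponents of $W$. Functions with distinct valuations are linearly independent.
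\end{proof}

\subsection{A functional on valuations}
A \emph{model} is a proper birational morphism $\pi:M\to\G$ with $M$ smooth, together with a simple normal crossing divisor $E=\sum E_i$ that contains the exceptional locus. Let $Z$ be a component of $E_1\cap\dots\cap E_r$, let $t_i$ be local equations for the $E_i$, and let $\lambda_1,\dots,\lambda_r>0$. The \emph{monomial valuation} $v$ assigns to $f$ the least weight $\lambda\cdot\alpha$ of a monomial $t^\alpha$ occurring in the expansion of $\pi^*f$ along $Z$. Its \emph{center} is $\pi(Z)$, and its \emph{log discrepancy} is
\begin{align*}
A(v)=\sum_{i\leq r}\lambda_i\,(1+\operatorname{ord}_{E_i}\operatorname{Jac}\pi).
\end{align*}
We allow $r=0$, which gives the trivial valuation. Below, ``valuation'' always means one of this kind.

We need two standard facts; see \cite[\S\S3--5]{JM}. First, $A(v)$ depends only on $v$, and the construction may be carried out in any local coordinates on $M$ in which $\operatorname{Jac}\pi$ is a monomial times a unit. Second, given $v$ and any model, the monomial valuation $v'$ on that model with weights $v(E_i)$ satisfies $A(v')\leq A(v)$. It also satisfies $v'(f)=v(f)$ whenever the divisor of $\pi^*f$ is supported on $E$.

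Let $m$ be a large multiple of $q(b+1)$. For a finite-dimensional space $U\subset\mathcal{R}$, put $U_{>t}=\{f\in U:v(f)>t\}$ and $\gr_tU=U_{\geq t}/U_{>t}$. Define
\begin{align*}
\mathcal{Z}(U,v)=\sum_te^{-t/m}\dim\gr_tU=\frac1m\int_0^\infty e^{-t/m}\dim(U/U_{>t})\,dt .
\end{align*}
Every basis $\mathcal{B}$ of $U$ satisfies
\begin{align}\label{eq:basis}
\mathcal{Z}(U,v)\leq\sum_{f\in\mathcal{B}}e^{-v(f)/m}.
\end{align}
Equality holds if $\mathcal{B}$ is \emph{adapted} to $v$, that is, lifted from bases of the spaces $\gr_tU$.

\begin{lemma}\label{lem:growth}
For $x\in\Gamma$ and $n'\geq n\geq1$, we have
\begin{align*}
\mathcal{Z}(U[x;n'],v)\leq\frac{n'}{n}\,\mathcal{Z}(U[x;n],v).
\end{align*}
\end{lemma}

\begin{proof}
Fix $t$. Let $U_n$ be the image of $U[x;n]$ in the ring $\mathcal{R}/\mathcal{R}_{>t}$, and let $U_0=0$. Multiplication by $z^x$ maps $U_n/U_{n-1}$ onto $U_{n+1}/U_n$. Hence $\dim U_n$ is concave in $n$, and $\dim U_{n'}\leq(n'/n)\dim U_n$. Now integrate over $t$.
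\end{proof}

Let $\mathcal{U}$ be the family consisting of the spaces
\begin{align*}
V=\prod_{i<L}\Big[qe_i;\frac{96m}q\Big]\prod_{j<L}\big[u_j;\lceil\sqrt m\rceil\big],\qquad V_j=\Big[u_j;\frac m{b+1}\Big]\quad(j\leq L-2),
\end{align*}
and set
\begin{align*}
F(v)=A(v)+\sum_{U\in\mathcal{U}}\log\mathcal{Z}(U,v).
\end{align*}

\begin{lemma}[cf. \cite{Fuj}]\label{lem:min}
The functional $F$ attains its infimum.
\end{lemma}

\begin{proof}
By \eqref{eq:basis}, it is enough to minimize
\begin{align}\label{eq:Fbasis}
A(v)+\sum_{U\in\mathcal{U}}\log\sum_{f\in\mathcal{B}_U}e^{-v(f)/m}
\end{align}
over valuations and tuples of bases $(\mathcal{B}_U)$. For a given tuple, choose a model on which the divisors of all the basis elements are supported on $E$. By the second fact above, we need only consider monomial valuations on this model.

Then \eqref{eq:Fbasis} is a continuous function of the weights, which range over a finite union of closed orthants. It is at least $A(v)\geq\sum\lambda_i$, since $1\in U$ forces $v(f)=0$ for some $f\in\mathcal{B}_U$. So it has a minimum. This minimum depends only on the orders of the basis elements and of $\operatorname{Jac}\pi$ along the $E_i$, and on which sets of the $E_i$ intersect.

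The tuples of bases form an algebraic variety. Over the generic point of any irreducible subvariety we may resolve the universal divisor, after a finite base change that separates components. By generic smoothness, this spreads out to resolutions with constant numerical data over a dense open subset. Noetherian induction shows that finitely many sets of data suffice. So only finitely many minima occur.
\end{proof}

\subsection{The center of a minimizer}

\begin{proposition}\label{prop:point}
If $m$ is large in terms of $b,q,L$, then every minimizer of $F$ is centered at a point.
\end{proposition}

\begin{proof}
Let $v$ be a minimizer, described by $\pi,Z,t_i,\lambda_i$ as above. Suppose that $Y=\pi(Z)$ has dimension $d\geq1$. Taking initial forms embeds $\gr_t\mathcal{R}$ in $\bigoplus_{\lambda\cdot\alpha=t}\CC(Z)t^\alpha$. This is a vector space over $\CC(Y)$, and $g\in\mathcal{R}$ acts on it as multiplication by $g|_Y$.

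Let $\rho_t$ be the dimension of the $\CC(Y)$-span of $\gr_tV$, and fix a basis of that span inside $\gr_tV$. Each element of $\gr_tV$ then has $\rho_t$ coordinates in $\CC(Y)$.

Take a general point $\zeta\in Z$, and put $y=\pi(\zeta)$. Then $Y$ is smooth at $y$, all the coordinates just mentioned are regular at $y$, the map $Z\to Y$ is a submersion at $\zeta$, and no further component of $E$ passes through $\zeta$. Choose $x_1,\dots,x_d\in\mathcal{R}$ that generate the maximal ideal $\mathfrak{m}$ of $\mathcal{O}_{Y,y}$. The $t_i$ and the $\pi^*x_j$ are then part of a coordinate system at $\zeta$.

\medskip\noindent\emph{The first variation.}
Let $v_\tau$ be the monomial valuation with weights $\lambda_i$ on the $t_i$ and weight $\tau>0$ on each $\pi^*x_j$. Then $A(v_\tau)=A(v)+d\tau$. For $f\neq0$, let $o(f)$ be the least order in $x_1,\dots,x_d$ of a coefficient of the initial form of $f$. The possible values of $\lambda\cdot\alpha$ form a discrete set, so
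\begin{align*}
v_\tau(f)\geq v(f)+\tau\,o(f)
\end{align*}
for all sufficiently small $\tau$.

Take any bases $\mathcal{B}_U$ adapted to $v$, and put $p_f=e^{-v(f)/m}/\mathcal{Z}(U,v)$ for $f\in\mathcal{B}_U$. By \eqref{eq:basis},
\begin{align*}
F(v_\tau)\leq F(v)+\tau\Big(d-\sum_{U}\overline o(U)\Big)+O(\tau^2),\qquad\overline o(U)=\frac1m\sum_{f\in\mathcal{B}_U}p_f\,o(f)\geq0 .
\end{align*}
Since $v$ is a minimizer,
\begin{align}\label{eq:variation}
\sum_{U\in\mathcal{U}}\overline o(U)\leq d .
\end{align}

\medskip\noindent\emph{The spaces $V_j$.}
Suppose that $z^{u_j}$ is nonconstant on $Y$. Then $v$ vanishes on $V_j\setminus\{0\}$. In the basis $(z^{u_j}-z^{u_j}(y))^i$, $0\leq i<m/(b+1)$, the $i$th element has $o\geq i$. So $\overline o(V_j)\geq1/(4b)$ for large $m$. By \eqref{eq:variation}, there are at most $4bd$ such indices $j$.

\medskip\noindent\emph{The space $V$.}
We can now apply Lemma \ref{lem:restrict} with $n=96m/q$, obtaining a space $W$ with $\dim W|_Y\geq(48m)^d$. Lemma \ref{lem:growth} gives
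\begin{align*}
\mathcal{Z}(VW,v)\leq2^d(1+q^Lm^{-1/2})^L\mathcal{Z}(V,v)\leq2^{d+1}\mathcal{Z}(V,v).
\end{align*}
Multiplying $\rho_t$ elements independent over $\CC(Y)$ by a basis of $W|_Y$ shows that $\dim\gr_t(VW)\geq\rho_t\dim W|_Y$. Therefore
\begin{align*}
\sum_t\rho_te^{-t/m}\leq2(24m)^{-d}\mathcal{Z}(V,v).
\end{align*}

The elements of $\gr_tV$ whose coordinates all lie in $\mathfrak{m}^{2dm+1}$ form a subspace of codimension at most
\begin{align*}
\rho_t\binom{2dm+d}{d}\leq\rho_t(6m)^d .
\end{align*}
Choose $\mathcal{B}_V$ to contain lifts of bases of these subspaces. The elements with $o(f)\leq2dm$ then have total $p_f$-weight at most $2\cdot4^{-d}\leq1/2$. Hence $\overline o(V)>d$, contrary to \eqref{eq:variation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}
Let $v$ minimize $F$, let $y$ be its center, and fix bases $\mathcal{B}_U$ adapted to $v$. We shall construct a plurisubharmonic weight that fails to be integrable only at $y$.

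Let $\mathcal{P}$ be the set of tuples $p$ consisting of one probability vector on each $\mathcal{B}_U$. For a valuation $v'$, write
\begin{align*}
\mathsf{H}(p)=-\sum_U\sum_{f\in\mathcal{B}_U}p_f\log p_f,\qquad v'(p)=\frac1m\sum_U\sum_{f\in\mathcal{B}_U}p_f\,v'(f).
\end{align*}
By \eqref{eq:basis} and the Gibbs variational principle,
\begin{align}\label{eq:Gibbs}
F(v')\leq\max_{p\in\mathcal{P}}\big(\mathsf{H}(p)+A(v')-v'(p)\big),
\end{align}
with equality when $v'$ is a multiple of $v$. Let $p^*$ attain the maximum for $v$. The function $s\mapsto F(sv)$ is stationary at $s=1$, so $v(p^*)=A(v)$ and $F(v)=\mathsf{H}(p^*)$. Let $\mathcal{K}=\{p\in\mathcal{P}:\mathsf{H}(p)\geq F(v)\}$. We claim:
\begin{enumerate}
\item[(a)] $v(p)\geq A(v)$ for all $p\in\mathcal{K}$;
\item[(b)] for every $v'$ there is some $p\in\mathcal{K}$ with $v'(p)\leq A(v')$.
\end{enumerate}
Statement (a) follows from the equality case of \eqref{eq:Gibbs}. For (b), minimality and \eqref{eq:Gibbs} give
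\begin{align*}
\inf_{s\geq0}\,\max_{p\in\mathcal{P}}\Big(\mathsf{H}(p)+s\big(A(v')-v'(p)\big)\Big)\geq F(v).
\end{align*}
The expression is concave in $p$ and affine in $s$. Interchanging the infimum and the maximum by the minimax theorem yields (b).

Let $0<\kappa<1$. Fix a model on which the divisors of all the basis elements are supported on $E$. Its monomial valuations with $A(v')=1$ form a compact set. So by (b) there are $p^{(1)},\dots,p^{(l)}\in\mathcal{K}$ with
\begin{align}\label{eq:finite}
\min_jv'(p^{(j)})\leq(1+\kappa)A(v')
\end{align}
for every monomial valuation $v'$ on this model. Define the plurisubharmonic function
\begin{align*}
\varphi=\max_j\frac2m\sum_U\sum_{f\in\mathcal{B}_U}p^{(j)}_f\log|f| .
\end{align*}
Then $e^{-(1-\kappa)\varphi}$ is locally integrable on $\G$. To see this, pull back to a chart of the model and substitute $|t_i|=e^{-\lambda'_i}$. By \eqref{eq:finite}, the integrand with respect to $d\lambda'$ is
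\begin{align*}
\ll\exp\Big(2(1-\kappa)\min_jv'(p^{(j)})-2A(v')\Big)\leq\exp\Big(-2\kappa^2\sum_i\lambda_i'\Big),
\end{align*}
where $v'$ has weights $\lambda'$.

Put $g_j=z^{u_j}-z^{u_j}(y)$ for $j<L$. By Proposition \ref{prop:point}, the number $c=\min_jv(g_j)$ is positive. Set
\begin{align*}
\psi=(1-\kappa)\varphi+\frac{2\kappa A(v)}c\log\sum_j|g_j|^2+\kappa\log\Big(1+\sum_j|z^{u_j}|^2\Big).
\end{align*}
The last term is smooth and strictly plurisubharmonic, and $e^{-\psi}$ is locally integrable away from $y$.

On the other hand, $e^{-\psi}$ is not integrable near $y$. Work on the model that defines $v$, near a general point of $Z$, and consider the region $|t_i|\asymp e^{-s\lambda_i}$. As $s\to\infty$, its image in $\G$ shrinks to $y$ and has volume $\gg e^{-2sA(v)}$. On this region $|f|\ll e^{-sv(f)}$ for each fixed $f\in\mathcal{R}$, so (a) gives $e^{-\psi}\gg e^{2s(1+\kappa)A(v)}$. The integral over the region thus tends to infinity.

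For $z\in\G$, define $\xi\in\R^L$ by $|z^x|=e^{\langle x,\xi\rangle}$. Write $h_\Omega$ for the support function of a polytope $\Omega$. Then $\psi\leq2h_\Omega(\xi)+O(1)$, where
\begin{align*}
\Omega=\frac{1-\kappa}m\sum_{U\in\mathcal{U}}\operatorname{Newt}(U)+\kappa\Big(1+\frac{2A(v)}c\Big)\operatorname{conv}(0,u_0,\dots,u_{L-1})
\end{align*}
and $\operatorname{Newt}(U)$ is the convex hull of the exponents of $U$. In each coordinate, $V$ contributes width at most $96+O(m^{-1/2})$, and the $V_j$ together contribute at most $1$. Choosing first $m$ large and then $\kappa$ small, we ensure that $\Omega$ fits in a translate of $[0,100]^L$.

Now let $a\in\R^L$. Let $\chi$ be a smooth compactly supported function equal to $1$ near $y$. We use H\"ormander's $L^2$ theorem on the Stein manifold $\G$ (see \cite{Hor} and \cite[Chapter 5]{Dem}). For a weight that is the sum of a plurisubharmonic function and a smooth strictly plurisubharmonic function, it says that every compactly supported, square-integrable, $\overline\partial$-closed $(0,1)$-form is $\overline\partial$ of a square-integrable function.

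Apply this to $\overline\partial\chi$ with the weight $\psi+2\langle a,\xi\rangle$. We obtain $g$ with $\overline\partial g=\overline\partial\chi$ and
\begin{align*}
\int_\G|g|^2e^{-\psi-2\langle a,\xi\rangle}<\infty
\end{align*}
with respect to Haar measure. The function $g$ is holomorphic near $y$, so non-integrability forces $g(y)=0$. Hence $\chi-g$ is a nonzero holomorphic function on $\G$, and
\begin{align*}
\int_\G|\chi-g|^2e^{-2h_{\Omega+a}(\xi)}<\infty .
\end{align*}
Let $x\in\Gamma$ be an exponent in its Laurent expansion. Parseval's identity shows that $\exp(2\langle x,\xi\rangle-2h_{\Omega+a}(\xi))$ is integrable on $\R^L$, which forces $x\in\Omega+a$. So every translate of $\Omega$ meets $\Gamma$, and the same is true of $[0,100]^L$.\qed

\section{Fourier Estimates}\label{sec:Fourier}

We return to the setting of Proposition \ref{prop:main}, and fix an admissible class $a\bmod q$. The integer $C_1$ is large in terms of $b,\epsilon,\eta_0$, and $k$ is large in terms of all of these. Put
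\begin{gather*}
N=2C_1k,\qquad X=b^N,\qquad T=b^{200k},\qquad R=T^{100},\\
P=R^5,\qquad y=N^{40},\qquad\delta=1/12000 .
\end{gather*}
Let $H=\lceil b^{4/5+\epsilon/2}\rceil=b^{1-\alpha}$, so that $0<\alpha<1/5$. Since $b$ is large, there is an integer $c$ such that
\begin{align}\label{eq:room}
\Z\cap[c-12001H,\;c+100+12001H]\subset\mathcal{A}\setminus\{0\}.
\end{align}
Let $\mu_n$ be the law of $\sum_{i<n}(x_i-x_i')b^i$, where the $x_i$ and $x_i'$ are independent and uniform on $\{0,\dots,H-1\}$. Its atoms have mass at most $H^{-n}$, and its Fourier transform is
\begin{align*}
\Phi_n(\theta)=\prod_{i<n}\Big|\frac1H\sum_{0\leq x<H}e(xb^i\theta)\Big|^2\in[0,1].
\end{align*}

\subsection{A measure on the progression}
Define
\begin{align*}
M(Q)=\sum_{t\bmod Q}\Phi_{N/2}(t/Q)=Q\,\mu_{N/2}(Q\Z)\geq1 .
\end{align*}

\begin{lemma}[$L^1$ bound, cf. \cite{Kon}]\label{lem:L1}
If $(Q,b)=1$ and $b\leq Q\leq R^4$, then $M(Q)\leq Q^{\delta/2}$.
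\end{lemma}

\begin{proof}
Put $\ell=\lceil\log_bQ\rceil$ and $n=\lfloor N/(2\ell)\rfloor\geq\lfloor C_1/80000\rfloor$. Multiplication by $b^\ell$ permutes the residues modulo $Q$. So H\"older's inequality gives $M(Q)\leq\sum_t\Phi_\ell(t/Q)^n$.

Partition the circle into $4b$ equal arcs, one of them centered at $0$. Off that arc, $\Phi_1\leq\gamma$ for some $\gamma=\gamma(b,\epsilon)<1$. The arcs containing $b^it/Q$ for $i<\ell$ determine $t$, because if $\|b^i\theta\|\leq1/(4b)$ for all $i<\ell$, then $\|\theta\|\leq b^{-\ell}/4<1/Q$. Hence $M(Q)\leq(1+4b\gamma^n)^\ell$, which is at most $Q^{\delta/2}$ for large $C_1$.
\end{proof}

Recall that $q=q_1q_2$, and put
\begin{align*}
Q_0=q_2\prod_{1\leq j\leq\sqrt k}(b^j-1)\leq b^{2k}.
\end{align*}
Among the multiples $Q\leq R^4$ of $Q_0$ that are coprime to $b$, fix one that maximizes $M(Q)Q^{-\delta}$. By Lemma \ref{lem:L1} we have $Q_0^{-\delta}\leq Q^{-\delta/2}$, so $Q\leq b^{4k}$. Maximality also gives
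\begin{align}\label{eq:extremal}
M(Qd)\leq d^\delta M(Q)\qquad\text{for }d\leq R^3,\ (d,b)=1 .
\end{align}
Set $Q_*=b^kQ$. Then $q\mid Q_*$ and $Q_*\leq T$. Every prime $p\leq\sqrt k$ divides $Q_*$. Moreover, $b$ has multiplicative order greater than $\sqrt k$ modulo any $d>1$ coprime to $Q_*$.

Take a string $w_0$ of length $k$ that is coprime to $b$ and congruent to $a$ modulo $q_1$. Since $N-k>48b^2k$, Theorem \ref{thm:cover} provides $x_i\in\{0,\dots,100\}$ such that
\begin{align*}
w=w_0+b^k\sum_{i<N-k}(c+x_i)b^i
\end{align*}
is coprime to $Q$ and congruent to $a$ modulo $q_2$. Define the random integer
\begin{align*}
\n=w+m_0+\sum_{i=1}^{12000}b^{j_i}m_i,
\end{align*}
where all the variables are independent and
\begin{itemize}
\item $m_0$ has law $\mu_N$ conditioned on $Q_*\Z$;
\item each $m_i$ with $i\geq1$ has law $\nu_1$, defined as $\mu_{N/2}$ conditioned on $Q\Z$;
\item each $j_i$ is uniform on $\{k,\dots,2k-1\}$.
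\end{itemize}
The lowest $k$ signed digits of $m_0$ vanish, since $b^k\mid m_0$ and $H<b$. By \eqref{eq:room}, no carries occur in the sum defining $\n$. Thus we always have
\begin{align}\label{eq:support}
\n\in\mathcal{C},\qquad X/b\leq\n<X,\qquad\n\equiv a\ (\mathrm{mod}\ q),\qquad(\n,Q_*)=1 .
\end{align}

Let $\nu$ be the law of $\n$. Detecting the conditioning by additive characters, we find that
\begin{align*}
\widehat{\nu_1}(\theta)=\frac1{M(Q)}\sum_{t\bmod Q}\Phi_{N/2}(\theta+t/Q)\geq0,
\end{align*}
and similarly for $m_0$. Put $\psi(\theta)=k^{-1}\sum_{k\leq j<2k}\widehat{\nu_1}(b^j\theta)\in[0,1]$. Then
\begin{align}\label{eq:nuhat}
|\widehat\nu(\theta)|\leq\psi(\theta)^{12000},\qquad|\widehat\nu(\theta)|\leq\sum_{t\bmod Q_*}\Phi_N(\theta+t/Q_*).
\end{align}
For $d\leq R^3$ coprime to $Q_*$, the bound \eqref{eq:extremal} becomes
\begin{align}\label{eq:flat}
\sum_{h\bmod d}\psi(h/d)=\sum_{h\bmod d}\widehat{\nu_1}(h/d)=\frac{M(Qd)}{M(Q)}\leq d^\delta .
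\end{align}

\subsection{Distribution to other moduli}
Let $\mathcal{D}$ be the set of squarefree $d\in(1,R^3]$ that are coprime to $Q_*$ and have at most $30$ prime factors $p\leq y$.

\begin{proposition}\label{prop:level}
We have
\begin{align*}
\sum_{d\in\mathcal{D}}d^{-0.99}\sideset{}{^*}\sum_{h\bmod d}|\widehat\nu(h/d)|\ll N^{-5}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\psi_d=\max_{(h,d)=1}\psi(h/d)$. By \eqref{eq:nuhat} and \eqref{eq:flat}, the term of index $d$ is at most $d^{\delta-0.99}\psi_d^{11999}$.

\medskip\noindent\emph{Small moduli.}
Since $b$ has order greater than $\sqrt k$ modulo $d$, no residue occurs more than $2\sqrt k$ times among the numbers $b^jh$ with $k\leq j<2k$. So \eqref{eq:flat} gives $\psi_d\leq2k^{-1/2}d^\delta$. For $d\leq k^{2000}$ this is at most $2k^{-1/3}$. These moduli therefore contribute $\ll k^{2000-11999/3}\ll N^{-5}$.

\medskip\noindent\emph{Large moduli.}
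Let $k^{2000}\leq D\leq R^3$. We claim that
\begin{align}\label{eq:fewbad}
\#\{d\in\mathcal{D}\cap(D,2D]:\psi_d\geq D^{-1/10}\}\ll D^{0.9}.
\end{align}
Given this, the range $(D,2D]$ contributes $\ll D^{\delta-0.99}D^{0.9}\ll D^{-0.08}$, and summing dyadically finishes the proof.

For each $d$ counted in \eqref{eq:fewbad}, choose one reduced fraction $\theta$ with denominator $d$ and $\widehat{\nu_1}(\theta)\geq D^{-1/10}$. Let $\Theta$ be the set of these fractions, and put
\begin{align*}
S(n)=\sum_{\theta\in\Theta}e(\theta n),\qquad s=\Big\lfloor\frac{\log X}{4\log2D}\Big\rfloor\in[10,N].
\end{align*}
The measure $\nu_1$ is supported on $|n|<X^{1/2}$, and its atoms have mass at most $QH^{-N/2}\leq X^{-3/8}$. Distinct frequencies of $S^s$ are separated by at least $(2D)^{-2s}\geq X^{-1/2}$. H\"older's inequality and the dual large sieve give
\begin{align}\label{eq:moment}
(D^{-1/10}|\Theta|)^{2s}\leq X^{-3/8}\sum_{|n|<X^{1/2}}|S(n)|^{2s}\ll X^{1/8}\mathcal{N},
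\end{align}
where $\mathcal{N}$ counts the solutions in $\Theta$ of $\theta_1+\dots+\theta_s\equiv\theta_{s+1}+\dots+\theta_{2s}\pmod1$.

In such a solution, no prime divides exactly one of the $2s$ denominators. Take independent uniform signs $\varepsilon_p,\varepsilon_p'$, and put $\xi_p=\varepsilon_p+\varepsilon_p'+\varepsilon_p\varepsilon_p'$. Then $\E\xi_p=0$, $\E\xi_p^2=3$, and $\E\xi_p^j\geq1$ for all $j\geq2$. Hence $\mathcal{N}\leq\E\,\Xi^{2s}$, where $\Xi=\sum_d\prod_{p\mid d}\xi_p$ and $d$ runs over the denominators in $\Theta$.

Each such $d$ has $\omega(d)\leq U$, where $U=30+\log(2D)/\log y$. So $\Xi$ is a polynomial of degree at most $2U$ in the signs, and $\E\,\Xi^2\leq3^U|\Theta|$. Bonami's inequality \cite{Bon} states that $\|\Xi\|_{2s}\leq(2s-1)^{(\deg\Xi)/2}\|\Xi\|_2$. It yields
\begin{align*}
\mathcal{N}^{1/s}\leq(12s^2)^U|\Theta|\leq N^{3U}|\Theta|=N^{90}(2D)^{0.075}|\Theta| .
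\end{align*}
We also have $X^{1/(8s)}\leq(2D)^{0.55}$ and $N^{90}\ll D^{0.045}$. Taking $s$th roots in \eqref{eq:moment}, we get $|\Theta|\ll D^{0.2+0.55+0.045+0.075}=D^{0.87}$. This proves \eqref{eq:fewbad}.
\end{proof}

\subsection{The minor arcs}
Let $\mathfrak{M}(D,B)$ be the set of $\theta\in\R/\Z$ lying within $B/X$ of a fraction with denominator at most $D$. Let $\vartheta(n)=\log n$ if $n\leq X$ is prime, and $\vartheta(n)=0$ otherwise.

\begin{lemma}[Hybrid estimate, cf. \cite{May22,Bur}]\label{lem:hybrid}
If $D,B\geq1$ and $D^2B\ll X$, then uniformly in $x\in\R$,
\begin{align*}
\int_{\mathfrak{M}(D,B)}\Phi_N(\theta+x)\,d\theta\ll\frac{(D^2B)^\alpha}X .
\end{align*}
\end{lemma}

\begin{proof}
Choose $n_1,n_2\geq0$ with $n_1+n_2\leq N$, $b^{n_1}\asymp D^2$ and $b^{n_2}\asymp B$. Then
\begin{align*}
\Phi_N(\theta)\leq\Phi_{n_1}(\theta)\,\Phi_{n_2}(b^{N-n_2}\theta).
\end{align*}
The second factor has period $b^{n_2}/X$ and mean $H^{-n_2}$. Its integral over any arc of length $2B/X$ is therefore $\ll B^\alpha/X$.

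On each arc of $\mathfrak{M}(D,B)+x$, pick a point where $\Phi_{n_1}$ is largest. These points split into $O(1)$ sets that are $D^{-2}$-spaced. The function $\Phi_{n_1}$ is the squared modulus of a trigonometric polynomial of length $b^{n_1}$, and it has mean $H^{-n_1}$. By the large sieve, its values at these points sum to $\ll D^2H^{-n_1}\ll D^{2\alpha}$.
\end{proof}

\begin{lemma}[Minor arcs, cf. \cite{May22,Bur}]\label{lem:minor}
Uniformly in $x\in\R$,
\begin{align*}
\int_{\theta\notin\mathfrak{M}(R,R)}\Phi_N(\theta+x)\,|\widehat\vartheta(\theta)|\,d\theta\ll N^6R^{-1/10}.
\end{align*}
\end{lemma}

\begin{proof}
Write $\theta=h/d+\gamma$ with $(h,d)=1$, $d\leq X^{1/2}$ and $|\gamma|\leq d^{-1}X^{-1/2}$. Decompose into $O(N^2)$ dyadic ranges $d\asymp D$ and $1+X|\gamma|\asymp B$. Outside $\mathfrak{M}(R,R)$ we have $R\ll DB\ll X^{1/2}$, and also $D^2B\ll X$. Vinogradov's estimate (see \cite[Theorem 13.6]{IK} and \cite[Lemma 4.2]{May22}) gives
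\begin{align*}
\widehat\vartheta(\theta)\ll N^4X\big(X^{-1/5}+(DB)^{-1/2}\big).
\end{align*}
By Lemma \ref{lem:hybrid}, each range contributes
\begin{align*}
\ll N^4\big(X^{\alpha-1/5}+(DB)^{2\alpha-1/2}\big).
\end{align*}
This is $\ll N^4R^{-1/10}$, since $\alpha<1/5$ and $C_1$ is large.
\end{proof}

\subsection{An approximant to the primes}
Let $\mathcal{L}=\{l\geq1:l/(l,Q_*)\leq R\}$. This set contains all $l\leq R$ and is contained in $[1,P]$. With $\Delta=X/P$, define
\begin{align*}
K(n)=\frac{\one_{0\leq n<\Delta}}\Delta\sum_{l\in\mathcal{L}}c_l(n),\qquad\vartheta^\sharp=\vartheta*K .
\end{align*}

\begin{proposition}\label{prop:approx}
Let $g(n)=\sum_\xi a_\xi e(\xi n)$ with $\sum_\xi|a_\xi|\leq T^2$. Then
\begin{align*}
\E\,g(\n)\big(\vartheta(\n)-\vartheta^\sharp(\n)\big)\ll T^{-1}.
\end{align*}
\end{proposition}

\begin{proof}
We have $\widehat K(\theta)=\sum_{l\in\mathcal{L}}\sum^*_{h\bmod l}\kappa(\theta-h/l)$, where $\kappa(\gamma)=\Delta^{-1}\sum_{0\leq n<\Delta}e(\gamma n)$. There are at most $P^2$ fractions here, and they are $P^{-2}$-spaced. All but the one nearest to $\theta$ contribute $O(P^4/\Delta)=O(1/P)$ in total. Thus $\widehat K\ll1$ everywhere, and $1-\widehat K\ll R/P$ on $\mathfrak{M}(R,R)$.

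By Fourier inversion and \eqref{eq:nuhat}, the expectation has modulus at most
\begin{align*}
T^2Q_*\sup_x\int_0^1\Phi_N(\theta+x)\,|\widehat\vartheta(\theta)|\,|1-\widehat K(\theta)|\,d\theta .
\end{align*}
The set $\mathfrak{M}(R,R)$ has measure $O(R^3/X)$, so it contributes $O(R^4/P)=O(1/R)$ to the integral. With Lemma \ref{lem:minor}, the whole expression is $\ll T^3N^6R^{-1/10}\ll T^{-1}$.
\end{proof}

Next we expand $\vartheta^\sharp$ in characters. Let $\Pi$ be the product of the primes $p\leq y$ that do not divide $Q_*$. These primes exceed $\sqrt k$. So for large $k$, Mertens' theorems give
\begin{align}\label{eq:Mertens}
\sum_{p\mid\Pi}\frac1p\leq5,\qquad\frac{\phi(\Pi)}\Pi\geq\frac1{100}.
\end{align}
Put $V=\phi(Q_*\Pi)/(Q_*\Pi)$. Call $d$ \emph{rough} if it is squarefree and coprime to $Q_*\Pi$. For a real sequence $\gamma$, write
\begin{align*}
G_\gamma(n)=\sum_{\substack{d\leq R\\d\text{ rough}}}\gamma(d)\frac{\mu(d)}{\phi(d)}c_d(n).
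\end{align*}

\begin{lemma}\label{lem:characters}
Let $X/b\leq n<X$. Then $\vartheta^\sharp(n)\ll X^{o(1)}$. If also $(n,Q_*\Pi)=1$, then
\begin{align*}
V\vartheta^\sharp(n)=\sum_{f\leq P}\ \sum_{\substack{\chi\bmod f\\\text{primitive}}}\overline\chi(n)\Psi_\chi(n)G_{\gamma_f}(n).
\end{align*}
Here the sequences $\gamma_f$ do not depend on $n$ and take values in $[0,2]$. Moreover, $\gamma_f=\gamma_1$ whenever $f\mid Q_*$, and $\gamma_1(d)\geq1/100$ for all rough $d\leq R$.
\end{lemma}

\begin{proof}
The primes in $(n-\Delta,n]$ exceed $P$, so they are coprime to each $l\in\mathcal{L}$. Expand $x\mapsto c_l(n-x)$ in characters on $(\Z/l\Z)^*$. By the Chinese remainder theorem the coefficients are multiplicative, so it is enough to compute them when $l$ is a prime power. The evaluation of Gauss sums then gives the following.
\begin{itemize}
\item A primitive character $\chi$ has coefficient $\overline\chi(n)\,l/\phi(l)$.
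\item If $l$ is prime, the principal character has coefficient $-c_l(n)/\phi(l)$.
\item All other coefficients vanish.
\end{itemize}
Grouping characters by conductor, we obtain
\begin{align*}
\vartheta^\sharp(n)=\sum_{f\leq P}\ \sum_{\substack{\chi\bmod f\\\text{primitive}}}\overline\chi(n)\Psi_\chi(n)\frac f{\phi(f)}\sum_{\substack{(d',f)=1\\fd'\in\mathcal{L}}}\frac{\mu(d')}{\phi(d')}c_{d'}(n).
\end{align*}
Lemma \ref{lem:Gal} gives $\sum_\chi|\Psi_\chi(n)|\ll1$. Together with $|c_{d'}(n)|\leq(d',n)$ and the divisor bound, this proves the first assertion.

Now let $(n,Q_*\Pi)=1$. Factor each squarefree $d'$ as $d_1d$, with $d_1\mid Q_*\Pi$ and $d$ rough. Then $c_{d_1}(n)=\mu(d_1)$, and $fd'\in\mathcal{L}$ forces $d\leq R$. This gives the stated formula, with
\begin{align*}
\gamma_f(d)=\one_{(d,f)=1}\frac{Vf}{\phi(f)}\sum_{\substack{d_1\mid Q_*\Pi,\ (d_1,f)=1\\fd_1d\in\mathcal{L}}}\frac{\mu^2(d_1)}{\phi(d_1)}\leq\prod_{p\mid f,\ p>y}\Big(1-\frac1p\Big)^{-1}\leq2 .
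\end{align*}
If $f\mid Q_*$, the condition $fd_1d\in\mathcal{L}$ says that $(d_1,\Pi)\,d\leq R$. Summing over the factor $(d_1,Q_*)$ leaves
\begin{align*}
\gamma_f(d)=\frac{\phi(\Pi)}\Pi\sum_{d_2\mid\Pi,\ d_2\leq R/d}\frac1{\phi(d_2)}.
\end{align*}
This does not depend on $f$, and it is at least $1/100$ by \eqref{eq:Mertens}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By \S\ref{sec:reduction}, it remains to prove Proposition \ref{prop:main}.

\subsection{A sieve estimate}
Let $J(z)$ be the sum of $1/\phi(d)$ over rough $d\leq z$. Define
\begin{align*}
\sigma(n)=\frac1{J(T)}\sum_{\substack{d\leq T\\d\text{ rough}}}\frac{\mu(d)}{\phi(d)}c_d(n),\qquad\iota(n)=\one_{(n,\Pi)=1}.
\end{align*}
Thus $\sigma$ is Selberg's sieve weight, and it equals $1$ at primes greater than $T$. From now on, functions inside an expectation are evaluated at $\n$.

\begin{lemma}\label{lem:sieve}
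If $|\gamma|\leq2$, then $\E\,\iota\,|\sigma G_\gamma|\leq61$. Moreover, $\E\,\iota\,\sigma G_{\gamma_1}\geq10^{-5}$.
\end{lemma}

\begin{proof}
We use Brun's weights
\begin{align*}
\lambda^+(n)=\sum_{\substack{d\mid(n,\Pi)\\\omega(d)\leq30}}\mu(d),\qquad\lambda'(n)=\sum_{\substack{d\mid(n,\Pi)\\\omega(d)=30}}1,
\end{align*}
which satisfy $0\leq\lambda^+-\iota\leq\lambda'$. Write $\langle\cdot\rangle$ for the mean of a periodic function on $\Z$. By \eqref{eq:Mertens},
\begin{align*}
\langle\lambda'\rangle\leq5^{30}/30!<10^{-6},\qquad1/100\leq\langle\lambda^+\rangle\leq2 .
\end{align*}

Let $\lambda\in\{\lambda^+,\lambda'\}$ and $|\gamma|,|\gamma'|\leq2$. The function $\lambda$ is a combination of the $c_d$ with $d\mid\Pi$ and $\omega(d)\leq30$, with coefficients $O(1/d)$. Since $c_p^2=(p-1)+(p-2)c_p$, the product $G_\gamma G_{\gamma'}$ is a combination of the $c_d$ with $d\leq R^2$ rough, with coefficients
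\begin{align*}
\ll\frac{3^{\omega(d)}}{\phi(d)}\prod_{p\leq R}\Big(1+\frac1{p-1}\Big)\ll Nd^{-0.99}.
\end{align*}
So every nonzero frequency of $\lambda G_\gamma G_{\gamma'}$ has its denominator in $\mathcal{D}$. Proposition \ref{prop:level} and the orthogonality of Ramanujan sums give
\begin{align}\label{eq:mean}
\E\,\lambda G_\gamma G_{\gamma'}=\langle\lambda\rangle\sum_{\substack{d\leq R\\d\text{ rough}}}\frac{\gamma(d)\gamma'(d)}{\phi(d)}+O(N^{-4}).
\end{align}
This applies to $\sigma$, which is $G_{\gamma'}$ for $\gamma'(d)=\one_{d\leq T}/J(T)$.

The standard lower bound from Selberg's sieve is $J(T)\geq V\log T$. Mertens' theorem gives $J(R)\leq V\prod_{p\leq R}(1-1/p)^{-1}\leq2V\log R$. Hence $J(R)/J(T)\leq200$. By the Cauchy--Schwarz inequality and \eqref{eq:mean},
\begin{align}\label{eq:CS}
\E\,\lambda|\sigma G_\gamma|\leq\langle\lambda\rangle\Big(\frac{4J(R)}{J(T)}\Big)^{1/2}+o(1)\leq30\langle\lambda\rangle+o(1).
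\end{align}
Taking $\lambda=\lambda^+$ proves the first assertion.

For the second, \eqref{eq:mean} and Lemma \ref{lem:characters} give $\E\,\lambda^+\sigma G_{\gamma_1}\geq10^{-4}-o(1)$. By \eqref{eq:CS} with $\lambda=\lambda'$, replacing $\lambda^+$ by $\iota$ costs at most $3\cdot10^{-5}+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
By \eqref{eq:support}, it suffices to show that $\E\,\vartheta>0$.

Let $\iota_T(n)=\sum_{d\mid(n,\Pi),\,d\leq T}\mu(d)$. The function $\iota_T\sigma$ equals $1$ at primes greater than $T$. Its Fourier coefficients have total modulus at most $T^2$. So Proposition \ref{prop:approx} gives
\begin{align*}
\E\,\vartheta=\E\,\iota_T\sigma\vartheta=\E\,\iota_T\sigma\vartheta^\sharp+O(T^{-1}).
\end{align*}
We have $\iota_T(n)=\iota(n)$ unless $n$ is divisible by some $d\mid\Pi$ with $T<d\leq Ty$. By \eqref{eq:nuhat} and \eqref{eq:flat}, a given such $d$ divides $\n$ with probability at most $d^{\delta-1}$. Rankin's trick bounds the total probability by
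\begin{align*}
T^{-1/50}\prod_{p\leq y}(1+p^{-44/45})\leq T^{-1/50}\exp\big(O(N^{8/9})\big)=b^{-4k+o(k)}.
\end{align*}
Each of $\iota_T$, $\sigma$ and $\vartheta^\sharp$ is $O(X^{o(1)})$ on the support of $\nu$. Therefore
\begin{align}\label{eq:transfer}
\E\,\vartheta=\E\,\iota\sigma\vartheta^\sharp+O(b^{-2k}).
\end{align}

Put $I=\E\,\iota\sigma G_{\gamma_1}\geq10^{-5}$. Insert Lemma \ref{lem:Gal} into the expansion of Lemma \ref{lem:characters}, and bound the error from each character by Lemma \ref{lem:sieve}. If $\widetilde\chi$ exists, then for $X/(2b)\leq j\leq X$ we have
\begin{align*}
j^{\beta-1}=X^{\beta-1}+O(1-\beta)=X^{\beta-1}+o(\eta).
\end{align*}
We obtain
\begin{align}\label{eq:final}
V\,\E\,\iota\sigma\vartheta^\sharp=I-X^{\beta-1}\,\E\,\iota\sigma\widetilde\chi G_{\gamma_{\widetilde f}}+O\big(\eta e^{-c_2C_1/50000}\big)+o(\eta).
\end{align}
The constant in the $O$-term is absolute, and the second term is absent when there is no exceptional character.

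In case (i), the right side of \eqref{eq:final} is at least $10^{-6}$ once $C_1$ and $k$ are large. The same holds in case (ii), because then $\eta\leq c_1$ and the second term has modulus at most $61\exp(-\eta_0C_1/50000)$.

In case (iii) we have $\widetilde f\mid q$ and $q\mid Q_*$. So $\widetilde\chi(\n)=\widetilde\chi(a)=\pm1$ is constant, and $\gamma_{\widetilde f}=\gamma_1$. The first two terms of \eqref{eq:final} combine exactly to give
\begin{align*}
\big(1-\widetilde\chi(a)X^{\beta-1}\big)I\geq10^{-5}(1-e^{-\eta})\gg\eta,
\end{align*}
with an absolute constant. For large $C_1$ and $k$ this dominates both error terms. Lemma \ref{lem:Gal} also gives $\eta\gg1/q\geq2^{-k}$.

Since $V\leq1$, in all three cases $\E\,\iota\sigma\vartheta^\sharp\gg2^{-k}$. By \eqref{eq:transfer}, $\E\,\vartheta>0$ for large $k$. This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:Linnik}.\qed

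\begin{thebibliography}{May22}

\bibitem[AP26]{APs} \emph{Arithmetic progressions in primes with restricted digits}, preprint, arXiv:2612.23688 (2026).

\bibitem[Bon70]{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem[Bur25]{Bur} A. Burgin, \emph{S\'ark\"ozy's theorem for shifted primes with restricted digits}, preprint, arXiv:2510.13076 (2025).

\bibitem[Dem12]{Dem} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem[EMS98]{EMS} P. Erd\H{o}s, C. Mauduit and A. S\'ark\"ozy, \emph{On arithmetic properties of integers with missing digits I: Distribution in residue classes}, J. Number Theory \textbf{70} (1998), 99--120.

\bibitem[Fla26]{Flat} \emph{The flatness and subspace flatness conjectures}, preprint, arXiv:2612.28987 (2026).

\bibitem[Gal70]{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

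\bibitem[Gre24]{Gre} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024), 1121--1201.

\bibitem[HB85]{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem[H\"or65]{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\overline\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[JM12]{JM} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kon01]{Kon} S. V. Konyagin, \emph{Arithmetic properties of integers with missing digits: distribution in residue classes}, Period. Math. Hungar. \textbf{42} (2001), 145--162.

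\bibitem[LS25]{LS} J. Leng and M. Sawhney, \emph{Vinogradov's theorem for primes with restricted digits}, Int. Math. Res. Not. (2025), no. 3, rnae294.

\bibitem[Lin44]{Lin} Yu. V. Linnik, \emph{On the least prime in an arithmetic progression I, II}, Mat. Sbornik N.S. \textbf{15(57)} (1944), 139--178 and 347--368.

\bibitem[May19]{May19} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.

\bibitem[May22]{May22} J. Maynard, \emph{Primes and polynomials with restricted digits}, Int. Math. Res. Not. (2022), no. 14, 10626--10648.

\bibitem[MV75]{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem[Nat24]{Nath} K. Nath, \emph{Primes with a missing digit: distribution in arithmetic progressions and an application in sieve theory}, J. London Math. Soc. (2) \textbf{109} (2024), e12837.

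\bibitem[Ope26]{Fuj} OpenAI, \emph{Fujita's freeness conjecture}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}
\end{document}
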